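\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem*{teo*}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Xr}{X_K^{\mathrm{rig}}}
\newcommand{\Hrig}{H^1_{\mathrm{rig}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\begin{document}
\title{\textsc{Compact supports and the $p$-adic invariant cycles theorem for curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -} \begin{small}
Let $X$ be a proper semistable curve over a complete DVR of mixed characteristic with perfect residue field. We give short proofs of two theorems of Chiarellotto, Coleman, Di Proietto and Iovita. The first identifies the kernel of monodromy on $H^1_{\mathrm{dR}}$ of the generic fiber with $H^1_{\mathrm{rig}}$ of the special fiber. The second computes this kernel for certain extensions of isocrystals, for which it is larger. We compare the two fibers by observing that both compute the compactly supported rigid cohomology of the smooth locus, and we treat extensions by splitting them over each component.
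\end{small}

\section{Introduction}

Let $\cV$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. A proper semistable curve $X$ over $\cV$ and a convergent isocrystal $E$ on its special fiber $X_k$ give rise to the invariant cycles sequence
\begin{equation}\label{IC}
0\lra \Hrig(X_k,E)\stackrel{\varphi^*}{\lra}H^1_{\mathrm{dR}}(X_K,E)\stackrel{N}{\lra}H^1_{\mathrm{dR}}(X_K,E).
\end{equation}
Here rigid cohomology is taken over $K$, and $N$ is the monodromy operator in the form given by Coleman and Iovita \cite{CI99,CI10}.

For trivial $E$ and finite $k$, Chiarellotto \cite{Ch} deduced exactness from the weight-monodromy theorem. Chiarellotto, Coleman, Di Proietto and Iovita proved it for every perfect $k$ \cite[Theorem 2 and \S5]{CCDI}. They also showed that exactness is lost, by exactly one dimension, on passing to a non-split unipotent extension whose class lies in the image of $N$ \cite[Theorem 10]{CCDI}. Gatti \cite{Ga} adapted their method for trivial coefficients to log curves in characteristic $0$. Binda, Gallauer and Vezzani \cite{BGV} used motives to construct a Clemens--Schmid complex in all dimensions, whose exactness again rests on weight-monodromy.

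We reprove both theorems of \cite{CCDI}, as Theorems \ref{A} and \ref{B} below. We keep the strategy of that paper, which is to read everything from the residues on the annuli above the nodes, and we replace its two substantial steps.

The first step is to show that $\varphi^*$ is an isomorphism onto the space of classes without residues. In \cite[\S4]{CCDI} this is done one component at a time. It uses Mayer-Vietoris for rigid cohomology, comparisons with crystalline and log-crystalline cohomology, and the Gysin sequence. We use none of these. Rigid cohomology with compact supports of the smooth locus $U\subset X_k$ may be computed in any formal scheme containing $X_k$ which is smooth \emph{along $U$}, and the completion of $X$ itself is such a formal scheme. The result then follows from the exact sequence of a pair. Computing the rigid cohomology of a stratum inside a semistable model is a familiar device (see for instance \cite{GK}), and our argument is the $p$-adic counterpart of collapsing the vanishing cycles of a degenerating Riemann surface. We have not found it applied to (\ref{IC}).

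The second step is the passage to an extension. In \cite[\S6]{CCDI} it requires a diagram chase and the vanishing of a coboundary map into $H^2_{\mathrm{rig}}$, which is proved with hypercocycles on liftings of the components. We instead apply a horizontal retraction over each component and glue. No $H^2$ with coefficients appears, and neither unipotence nor a Frobenius structure is needed.

The paper is arranged as follows. In \S2 and \S3 we fix the notation and define the maps of (\ref{IC}). In \S4 we state the foundational result of Berthelot on which we rely and determine the image of $\varphi^*$. Constant coefficients are treated in \S5 and extensions in \S6. The appendix computes the defect of exactness on a Tate curve.

\section{Notation. The Mayer-Vietoris sequence}

As in \cite{CCDI}, the curve $X$ is proper over $\cV$ and Zariski locally \'etale over $\mathrm{Spec}\,\cV[s,t]/(st-\pi)$. Its special fiber is connected and has at least two irreducible components, all smooth. We write $\Sigma$ for the set of nodes, $U=X_k\setminus\Sigma$, and $\Xr$ for the rigid generic fiber.

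We assume, as is implicit in \cite{CCDI}, that the nodes are $k$-rational. This is harmless. Replacing $\cV$ by $H^0(X,\cO_X)$ makes $X_k$ geometrically connected, and our assertions can be checked after a finite unramified extension of $K$, with which all the groups and maps commute.

Let $\mathscr V$ and $\mathscr E$ be the sets of vertices and oriented edges of the dual graph. A vertex $v$ corresponds to a component $C_v$. An edge $e=[v,w]$ and its opposite $\bar e=[w,v]$ correspond to a node $C_e\in C_v\cap C_w$. Let $\mathscr E_v$ be the set of edges with origin $v$, and let $X_v$ and $X_e$ be the tubes of $C_v$ and $C_e$ in $\Xr$. Each $X_v$ is connected, and each $X_e$ is an annulus
$$X_e=\{|\pi|<|t_e|<1\},\qquad t_et_{\bar e}=\pi,$$
where for $e=[v,w]$ the coordinate $t_e$ reduces to a local parameter of $C_v$.

Let $E$ be a module with connection on $\Xr$, and write $H^i(-,E)$ for de Rham cohomology. The $X_v$ form an admissible covering without triple intersections, so there is an exact sequence
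\begin{equation}\label{MV}
\bigoplus_{v}H^0(X_v,E)\stackrel{\delta}{\lra}
{\bigoplus_{e}}'H^0(X_e,E)\stackrel{\gamma}{\lra}
H^1(\Xr,E)\lra
\bigoplus_{v}H^1(X_v,E)\stackrel{\delta}{\lra}
{\bigoplus_{e}}'H^1(X_e,E).
\end{equation}
Here $\bigoplus'$ denotes the families $(r_e)_{e\in\mathscr E}$ with $r_{\bar e}=-r_e$, and $(\delta a)_e=a_v|_{X_e}-a_w|_{X_e}$ for $e=[v,w]$.

\section{Rigid cohomology and the monodromy operator}

The scheme $X$ is projective over $\cV$ \cite[Theorem 2.8]{Li}, so its formal completion $\widehat X$ has a closed immersion $\varphi$ into a formal projective space $P$. Let $Y$ and $Y_e$ be the tubes of $X_k$ and $C_e$ in $P$. Then $\varphi$ maps $\Xr$ into $Y$ and $X_e$ into $Y_e$.

From now on $E$ is a convergent isocrystal on $X_k/K$. We use the same letter for its realization on $Y$ and for the pull-back of that realization to $\Xr$. By definition $\Hrig(X_k,E)=H^1(Y,E)$, and the first map of (\ref{IC}) is
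$$\varphi^*:H^1(Y,E)\lra H^1(\Xr,E)=H^1_{\mathrm{dR}}(X_K,E).$$
If $E$ comes from an $F$-isocrystal over $K_0=\mathrm{Frac}\,W(k)$, the source is its rigid cohomology over $K_0$ tensored with $K$.

The restriction of $E$ to the point $C_e$ is a finite dimensional $K$-vector space $E_e$. Thus $E$ is the trivial connection $E_e\otimes\cO$ on the open polydisk $Y_e$, and hence also on $X_e$. Termwise integration gives
\begin{equation}\label{local}
H^0(Y_e,E)=H^0(X_e,E)=E_e,\qquad H^1(Y_e,E)=0,\qquad \Res_e:H^1(X_e,E)\stackrel{\sim}{\lra}E_e,
\end{equation}
where $\Res_e=-\Res_{\bar e}$ takes the coefficient of $dt_e/t_e$. For a class $z$ on an open containing $X_e$ we write $\Res_ez$ for $\Res_e(z|_{X_e})$. The monodromy operator of \cite{CI10}, which is the one used in \cite{CCDI}, is
$$N=N_E=\gamma\circ\Res,\qquad\text{where}\quad \Res=(\Res_e)_e:H^1(\Xr,E)\lra{\bigoplus_e}'E_e.$$
The maps $\varphi^*$, $\Res$ and $N$ are functorial in $E$.

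\begin{teo}\label{A}
For the trivial isocrystal, $\varphi^*$ is injective and $\Img\varphi^*=\Ker N$.
\end{teo}

\section{The kernel of the residue map}

For an admissible open $Z'$ of a smooth rigid space $Z$, let $H^i(Z,Z';E)$ be the relative de Rham cohomology, that is, the cohomology of
$$\mathrm{Cone}\bigl(R\Gamma(Z,E\otimes\Omega^\bullet)\to R\Gamma(Z',E\otimes\Omega^\bullet)\bigr)[-1].$$
We need only the fact that rigid cohomology with compact supports is well defined.

\begin{teo*}[Berthelot; {\cite[\S\S3--4]{Be}, \cite[\S\S6.4--6.5]{LS}}]
Let $S$ be a proper $k$-scheme, $U\subset S$ an open subscheme and $E$ an overconvergent isocrystal on $U$. Let $S\hookrightarrow Q$ be a closed immersion into a flat formal $\cV$-scheme of finite type which is smooth in a neighborhood of $U$. Let $Z$ be a smooth strict neighborhood of $]U[_Q$ in $]S[_Q$ on which $E$ is realized. Then the groups
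$$H^i_{\mathrm{rig},c}(U,E):=H^i\bigl(Z,\;Z\,\cap\,]S\setminus U[_Q\,;E\bigr)$$
do not depend on $Z$. If $S\hookrightarrow Q'$ is a second such immersion, every morphism $Q'\to Q$ which induces the identity on $S$ and is smooth in a neighborhood of $U$ induces an isomorphism on them.
\end{teo*}

The definition is also recalled in \cite[Definition 4.3.4]{Ke}. The theorem comes from the fibration theorem for tubes and the Poincar\'e lemma for open polydisks. It involves no Frobenius, finiteness or duality, and it puts no smoothness condition on $Q$ along $S\setminus U$.

\begin{prop}\label{key}
For every convergent isocrystal $E$ on $X_k$, the map $\varphi^*$ is injective and $\Img\varphi^*=\Ker\Res$. In particular $\Img\varphi^*\subset\Ker N$.
\end{prop}

\begin{proof}
Let $X_\Sigma$ and $Y_\Sigma$ be the tubes of $\Sigma$ in $\widehat X$ and $P$. They are the disjoint unions, over the nodes, of the $X_e$ and of the $Y_e$. The exact sequences of the pairs $(Y,Y_\Sigma)$ and $(\Xr,X_\Sigma)$ give a commutative diagram
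$$
\begin{CD}
H^0(Y_\Sigma,E)@>>>H^1(Y,Y_\Sigma;E)@>>>H^1(Y,E)@>>>0\\
@VVV @VV{\varphi_c^*}V @VV{\varphi^*}V\\
H^0(X_\Sigma,E)@>>>H^1(\Xr,X_\Sigma;E)@>>>H^1(\Xr,E)@>{\Res}>>{\bigoplus}'_eE_e.
\end{CD}
$$
The last term of each row comes from (\ref{local}), which also shows that the left vertical arrow is bijective.

The arrow $\varphi_c^*$ is bijective because $P$ and $\widehat X$ are both smooth along $U$, so that its source and target both compute $H^1_{\mathrm{rig},c}(U,E)$. In detail, embed $X_k$ diagonally in $Q=\widehat X\times P$. The projections $p_1,p_2$ are smooth near $U$, so by Berthelot's theorem $p_1^*$ and $p_2^*$ are isomorphisms on the relative groups. The graph $g=(\mathrm{id},\varphi):\widehat X\to Q$ satisfies $p_1g=\mathrm{id}$ and $p_2g=\varphi$. Hence $\varphi_c^*=g^*p_2^*=(p_1^*)^{-1}p_2^*$.

The first horizontal arrows of the two rows therefore have isomorphic cokernels. These cokernels are $H^1(Y,E)$ and $\Ker\Res$.
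\end{proof}

\section{Constant coefficients}

In this section $E=\cO$, and we drop it from the notation. We use Coleman's residue theorem \cite[Proposition 4.3]{Co}, as does \cite{CCDI}. We include a proof so that no restriction on $K$ is needed.

\begin{lemma}\label{residue}
For $z\in H^1(\Xr)$ and $v\in\mathscr V$ one has $\sum_{e\in\mathscr E_v}\Res_ez=0$.
\end{lemma}

\begin{proof}
Extend scalars so that $c=\sqrt\pi\in K$. Cover $\Xr$ admissibly by $X_\Sigma$ and by the complement $B$ of the circles $|t_e|=|c|$. Then $B$ is a disjoint union of opens $B_w\subset X_w$, one for each vertex, and $B_w\cap X_\Sigma$ is the disjoint union of the annuli $A_e=\{|c|<|t_e|<1\}$ for $e\in\mathscr E_w$. Let $\partial:H^1(B\cap X_\Sigma)\to H^2(\Xr)$ be the Mayer-Vietoris boundary. Let $\epsilon_e$ be the class equal to $dt_e/t_e$ on $A_e$ and to $0$ on the other annuli.

The form $d\log(t_e-c)$ has residue $1$ on $A_e$ and $0$ on $A_{\bar e}$. So, up to a universal sign, $\partial\epsilon_e$ is the first Chern class of the degree one divisor $\{t_e=c\}$. By GAGA it is a non-zero class independent of $e$. Now the class on $B$ equal to $z$ on $B_v$ and to $0$ elsewhere restricts to $\sum_{e\in\mathscr E_v}(\Res_ez)\epsilon_e$, and this restriction is killed by $\partial$.
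\end{proof}

What remains is the classical positivity underlying Grothendieck's monodromy pairing \cite{SGA}; compare \cite[Proposition 8 and Remark 9]{CCDI}.

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{key} it suffices to show that $Nz=0$ implies $\Res z=0$. Put $r=\Res z$. Since $\gamma(r)=0$, the sequence (\ref{MV}) gives $a_v\in H^0(X_v)=K$ with $r_e=a_v-a_w$ for all $e=[v,w]$. For any $\mathbb Q$-linear form $\lambda:K\to\mathbb Q$, Lemma \ref{residue} yields
$$\sum_{e\in\mathscr E}\lambda(r_e)^2=\sum_{e=[v,w]}\bigl(\lambda(a_v)-\lambda(a_w)\bigr)\lambda(r_e)=2\sum_{v}\lambda(a_v)\,\lambda\Bigl(\sum_{e\in\mathscr E_v}r_e\Bigr)=0.$$
Thus $\lambda(r_e)=0$ for all $\lambda$ and all $e$, and $r=0$.
\end{proof}

\section{Unipotent coefficients and other extensions}

Consider an extension of convergent isocrystals on $X_k$,
$$0\lra E\stackrel{\alpha}{\lra}F\stackrel{\beta}{\lra}\cO\lra0.$$
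We regard $E$ as a subobject of $F$ and also write $\alpha,\beta$ for the maps on cohomology. The class $x\in\Hrig(X_k,E)$ of the extension is the image of $1$ under the connecting map. Likewise $\xi=\varphi_E^*(x)$ is the image of $1\in H^0(\Xr,\cO)=K$. Hence the kernel of $\alpha$ on $H^1(\Xr,E)$ is $K\xi$.

For unipotent $F$-isocrystals, the following is \cite[Theorem 10]{CCDI}.

\begin{teo}\label{B}
Assume that (\ref{IC}) is exact for $E$, that $x\ne0$, and that $\xi=N_E(y)$ for some $y\in H^1(\Xr,E)$. Then $\alpha(y)\neq0$ and
$$\Ker N_F=\varphi_F^*\bigl(\Hrig(X_k,F)\bigr)\oplus K\alpha(y).$$
In particular (\ref{IC}) is not exact for $F$.
\end{teo}

\begin{proof}
We have $N_F\alpha(y)=\alpha(\xi)=0$. By Proposition \ref{key}, $\gamma(\Res y)=\xi\neq0$, so $\Res\alpha(y)=\Res y\ne0$ and $\alpha(y)\notin\Img\varphi_F^*$. The right-hand side is therefore a direct sum contained in $\Ker N_F$.

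For the other inclusion, note that $\xi\in\Img\gamma$ vanishes on each $X_v$ by (\ref{MV}). So $1$ lifts to a horizontal section $s_v$ of $F$ on $X_v$, and
$$\rho_v:F|_{X_v}\lra E|_{X_v},\qquad \rho_v(f)=f-\beta(f)s_v,$$
is a horizontal map which is the identity on $E$.

Let $z\in\Ker N_F$. Then $\beta(z)\in\Ker N_{\cO}$ has no residues by \S5, so $\Res_ez\in E_e$ for all $e$. Consequently the class $u_v=\rho_v(z|_{X_v})\in H^1(X_v,E)$ has the same residue as $z$ on every annulus $X_e\subset X_v$. By (\ref{local}) the $u_v$ agree on the annuli, so by (\ref{MV}) they are the restrictions of a class $u\in H^1(\Xr,E)$. Since $\Res\alpha(u)=\Res z$, Proposition \ref{key} gives
\begin{equation}\label{reduce}
z-\alpha(u)\in\Img\varphi_F^*.
\end{equation}
Applying $N_F$ we find $\alpha(N_Eu)=0$, so $N_Eu=b\,\xi=N_E(by)$ for some $b\in K$. Exactness for $E$ gives $u-by\in\Img\varphi_E^*$, whence $\alpha(u)-b\,\alpha(y)\in\Img\varphi_F^*$. Together with (\ref{reduce}) this shows that $z\in\Img\varphi_F^*+K\alpha(y)$.
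\end{proof}

\begin{rmk}
The construction of $u$ used only that the extension splits on each $X_v$. For every such extension, with no hypothesis on $E$, we therefore have
$$\Ker N_F=\Img\varphi_F^*+\alpha\bigl(N_E^{-1}(K\xi)\bigr).$$
If $\xi=0$ or $\xi\notin\Img N_E$, then $N_E^{-1}(K\xi)=\Ker N_E$. So among these extensions, when (\ref{IC}) is exact for $E$, the condition $0\neq\xi\in\Img N_E$ is also necessary for exactness to fail for $F$.
\end{rmk}

\appendix
\section{The case of a Tate curve}

Let $\Xr=\mathbb G_m/q^{\mathbb Z}$ with $n=\mathrm{ord}_\pi q\geq2$, and let $t$ be the coordinate of $\mathbb G_m$. The dual graph is a cycle with edges $e_i=[v_i,v_{i+1}]$, $i\in\mathbb Z/n$, oriented so that $dt/t$ has residue $1$ on each of them. For $T\in\mathrm{GL}_d(\mathbb Q_p)$, let $E_T$ be the convergent $F$-isocrystal obtained by gluing copies of $\cO^d$ on the tubes of the components, by the identity at $e_1,\dots,e_{n-1}$ and by $T$ at $e_n$. We claim that
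$$\Ker N/\Img\varphi^*\;\cong\;\Ker(T-1)\cap\Img(T-1)\subset K^d.$$

By Proposition \ref{key} and (\ref{MV}), the map $\Res$ identifies the left side with $\Img\Res\cap\Img\delta$. Each $X_{v_i}$ is an annulus, so a class on it is $m_i\,dt/t$ with $m_i\in K^d$. These classes glue exactly when all the $m_i$ equal one vector $m$ fixed by $T$. Thus $\Img\Res$ consists of the families $(m,\dots,m)$ with $m\in\Ker(T-1)$. On the other hand
$$\delta(a_1,\dots,a_n)=(a_1-a_2,\ \dots,\ a_{n-1}-a_n,\ a_n-Ta_1),$$
so a family lies in $\Img\delta$ exactly when the sum of its terms lies in $\Img(T-1)$. For $(m,\dots,m)$ this sum is $nm$, and the claim follows.

For $T=\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ with $h\ne0$, the isocrystal $E_T$ is a non-split extension of $\cO$ by $\cO$ and the quotient is a line, in agreement with Theorem \ref{B}. The case $n=3$ is the example of \cite[Appendix A]{CCDI}.

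\end{document}
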